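# A short proof of Kahale's boundary-crossing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahale's generalized reflection principle expresses the probability that Brownian motion crosses a continuous barrier in terms of Schwartz distributions supported beyond the barrier's endpoint. We prove it in full generality by integrating the first-passage identity against an ordinary function, obtained from the distribution by one-sided mollification. The proof uses no Gaussian estimates, heat equation or martingales, and it never interchanges a distribution with an expectation. We also deduce Kahale's distributional method of images.

## 1. The theorem

Let $W$ be a standard Brownian motion, let $T>0$, and let $g:[0,T]\to\mathbb R$ be continuous. For $u\le g(0)$ put
$$
\tau=\tau(u)=\inf\{t\in[0,T):u+W_t=g(t)\},
$$
with $\tau=T$ if there is no such $t$.

Let $N$ be the standard normal distribution function, and write $N_s(x)=N(x/\sqrt s)$. For a compactly supported distribution $\mu$ and a function $\phi\in C^\infty(\mathbb R)$, write $(\mu*\phi)(x)=\langle\mu,\phi(x-\cdot)\rangle$. Set
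$$
U(x,t;\mu)=\int N\Big(\frac{x-v}{\sqrt{T-t}}\Big)\,d\mu(v)=(\mu*N_{T-t})(x),\qquad 0\le t<T.
$$

**Theorem 1** (Kahale [5, Theorem 2.5]). *Let $\mu_n$ be distributions with compact supports contained in $[g(T),\infty)$. Suppose that*

* **(H1)** *$U(g(t),t;\mu_n)\to1$ as $n\to\infty$, for each $t\in[0,T)$;*
* **(H2)** *there is a constant $c$ such that $|U(w,t;\mu_n)|\le c$ for all $n$, all $t\in[0,T)$ and all $w\le g(t)$.*

*Then $U(u,0;\mu_n)\to P(\tau(u)<T)$ for every $u\le g(0)$.*

For the constant barrier $g\equiv a$ and $\mu_n=2\delta_a$, this is the classical reflection principle.

### Previous proofs

The difficulty is that a distribution acts on derivatives of the kernel $N_{T-t}$, and these blow up as $t\uparrow T$. I know of two earlier ways to handle this.

*The published proof* [5, Section 2] starts from a first-passage identity of the type due to Fortet [3]; see Peskir [7] for its history. It then establishes three auxiliary results:

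* a Fubini theorem for a distribution and a finite measure (Lemma 2.1), using the fact that convergent sequences of distributions converge uniformly on bounded sets of test functions;
* bounds on all derivatives of the kernel away from $g(T)$, uniform as $t\uparrow T$ (Proposition 2.2);
* smoothness of $v\mapsto P(\tau<T,\ u+W_T>v)$ away from $g(T)$, with a formula for the action of a distribution on this function (Lemma 2.4).

Finally it translates $\mu_n$ to the right by $\varepsilon$ and concludes by bounded convergence.

*The martingale route* is suggested in [5, Section 7, item 3]. To complete it, one shows that $U(u+W_t,t;\mu_n)$ is a martingale on $[0,T)$ and stops it at $t\wedge\tau$. One must then prove that it tends to $0$ as $t\uparrow T$ on the paths that do not cross. This again requires estimates on the derivatives of the kernel as $t\uparrow T$. Jaimungal, Kreinin and Valov [4, Section 2] carry out this scheme for positive measures and for a family of kernels that includes those given by derivatives of a point mass.

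### What is new

We keep Kahale's first-passage identity and his final passage to the limit. We replace all three auxiliary results by one step: **average the translation against a smooth density supported in $(0,\infty)$.**

Averaging turns $\mu_n$ into an ordinary function, so the only bound needed on the kernel is $0\le N\le1$. Since the density is supported to the right of $0$, averaging preserves both the support condition and (H2). The analysis of the kernel as $t\uparrow T$, which both earlier routes need, disappears. Mollification is of course standard. The contribution is the observation that its one-sided form suffices here.

## 2. Proof of Theorem 1

We use three textbook properties of convolution (see [8, Chapter 6]). For completeness they are proved from the definitions at the end of this section. If $\mu$ has compact support, $\phi\in C^\infty$ and $\rho\in C_c^\infty$, then

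* **(a)** $\mu*\phi$ is a continuous function;
* **(b)** $\mu*\rho$ vanishes outside $\operatorname{supp}\mu+\operatorname{supp}\rho$;
* **(c)** $(\mu*\rho)*\phi=(\mu*\phi)*\rho$.

**Proof of Theorem 1.** Let $v>g(T)$. A continuous path that starts at $u\le g(0)$ and ends above $v$ meets the barrier before time $T$. Computing $P(u+W_T>v)$ by the strong Markov property at $\tau$ therefore gives
$$
N_T(u-v)=E\big[N_{T-\tau}(g(\tau)-v);\ \tau<T\big].\tag{1}
$$

Fix $\mu=\mu_n$, and let $\rho_\varepsilon$ be a smooth probability density supported in $[\varepsilon,2\varepsilon]$, where $\varepsilon>0$. By (a) and (b), $m=\mu*\rho_\varepsilon$ is a continuous function with compact support in $(g(T),\infty)$. Multiply (1) by $m(v)$ and integrate over $v$. Since $0\le N\le1$, the ordinary Fubini theorem gives
$$
(m*N_T)(u)=E\big[(m*N_{T-\tau})(g(\tau));\ \tau<T\big].
$$
By (c), $m*N_{T-t}=U(\cdot,t;\mu)*\rho_\varepsilon$ for every $t<T$. Hence
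$$
\int U(u-y,0;\mu)\,\rho_\varepsilon(y)\,dy
=E\Big[\int U(g(\tau)-y,\tau;\mu)\,\rho_\varepsilon(y)\,dy;\ \tau<T\Big].
$$

The inner integral involves only points below the barrier, so by (H2) its absolute value is at most $c$. Let $\varepsilon\downarrow0$. By (a) and bounded convergence,
$$
U(u,0;\mu)=E\big[U(g(\tau),\tau;\mu);\ \tau<T\big].\tag{2}
$$
Now let $n\to\infty$. By (H1), (H2) and bounded convergence, the right side tends to $P(\tau<T)$. ∎

**Proof of (a)–(c).** A distribution with compact support $K$ is a linear functional on $C^\infty(\mathbb R)$ that vanishes on functions whose support misses $K$. It is continuous for convergence in $C^\infty$, meaning locally uniform convergence of every derivative.

Property (a) holds because $\phi(x_j-\cdot)\to\phi(x-\cdot)$ in $C^\infty$ when $x_j\to x$. Property (b) holds because the support of $\rho(x-\cdot)$ misses $K$ when $x\notin K+\operatorname{supp}\rho$.

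For (c), fix $x$ and a compact interval $I$ whose interior contains $K+\operatorname{supp}\rho$ and $x-\operatorname{supp}\rho$. Let $\Phi(z,v)$ be either $\rho(z-v)\phi(x-z)$ or $\phi(z-v)\rho(x-z)$. Each $\partial_v^k\Phi$ is uniformly continuous on compact sets, so the Riemann sums of $\int_I\Phi(z,\cdot)\,dz$ converge in $C^\infty$. Thus
$$
\int_I\langle\mu,\Phi(z,\cdot)\rangle\,dz=\Big\langle\mu,\int_I\Phi(z,\cdot)\,dz\Big\rangle .
$$
For the two choices of $\Phi$, the left sides are the two sides of (c) at $x$. The right sides agree, because in both cases $\int_I\Phi(z,v)\,dz=(\rho*\phi)(x-v)$ for $v$ in a neighbourhood of $K$. ∎

## 3. Remarks

**1. A single distribution.** Hypothesis (H1) was used only in the last line. So (2) holds for every distribution $\mu$ with compact support in $[g(T),\infty)$ such that $U(w,t;\mu)$ is bounded on $\{w\le g(t),\ 0\le t<T\}$. Boundedness in an arbitrarily thin strip $g(t)-\eta\le w\le g(t)$ is enough, since we may take $2\varepsilon\le\eta$.

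Some such condition is needed, as Kahale observed [5, Example 3]. For instance, if $g\equiv0$ and $\mu=\delta_0''$, then $U$ vanishes on the barrier but not below it, so (2) fails.

**2. No Gaussian estimate is implicit.** Properties (a)–(c) hold for an arbitrary smooth $\phi$, and we apply them to one $N_s$ at a time, with no uniformity in $s$. Consequently the same proof works for any Lévy process $X$ without positive jumps for which $N_s(x):=P(x+X_s>0)$ is smooth in $x$ for each $s>0$. Such a process cannot jump upward over the barrier, so (1) still holds, and the rest of the proof is unchanged.

## 4. Application: the distributional method of images

Kahale's other principal result extends the method of images of Daniels [2] and Lerche [6] from measures to distributions. It follows quickly from (2). Its statement has no boundedness hypothesis, so here we need one Gaussian bound in order to apply Remark 1. The bridge argument below is the classical one for positive measures; see [6, Chapter I] and [1, Section 2].

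Write $p_s=N_s'$ for the Gaussian density of variance $s$. Distributions act in the variable $v$.

**Theorem 2** (Kahale [5, Theorem 6.2]). *Let $f$ be continuous on $[0,T']$ with $f(0)>0$. Let $B$ be a standard Brownian motion, and let $\theta=\inf\{t\in[0,T'):B_t=f(t)\}$, with $\inf\emptyset=\infty$. Let $\mu$ be a distribution with compact support in $(f(0),\infty)$ such that*
$$
\big\langle\mu,\ e^{(2f(s)v-v^2)/(2s)}\big\rangle=1,\qquad 0<s\le T'.
$$
*Then, for $0<T\le T'$,*
$$
P(\theta<T)=N_T(-f(T))+(\mu*N_T)(f(T)).\tag{3}
$$
*On any open set where $f$ is $C^1$,*
$$
\frac{d}{dT}P(\theta<T)=\frac1{2T}\big\langle\mu,\ v\,p_T(f(T)-v)\big\rangle.\tag{4}
$$

**Proof.** The hypothesis says that
$$
(\mu*p_s)(f(s))=p_s(f(s)),\qquad 0<s\le T'.\tag{5}
$$

Choose a compact interval $J\subset(f(0),\infty)$ whose interior contains $\operatorname{supp}\mu$. Since $\mu$ has finite order, there are $C$ and $r$ such that $|\langle\mu,\phi\rangle|\le C\max_{k\le r}\sup_J|\phi^{(k)}|$ for all smooth $\phi$. Both $p_1^{(k)}(x)$ and $x^{k+1}p_1^{(k)}(x)$ are bounded, so scaling gives
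$$
|p_s^{(k)}(x)|\le C_k\max(\sqrt s,|x|)^{-k-1}.
$$
By continuity of $f$ at $0$, the quantity $\max(\sqrt s,|w-v|)$ is bounded away from $0$ for $0<s\le T'$, $w\le f(s)$ and $v\in J$. Hence $(\mu*p_s)(w)$ is bounded on $\{w\le f(s),\ 0<s\le T'\}$.

Fix $T$ and $u<f(T)$. Set $g(t)=f(T-t)$ and define $\tau$ as before. Since $U(w,t;\mu')=(\mu*p_{T-t})(w)$, Remark 1 applies to $\mu'$. Equations (2) and (5) give
$$
(\mu*p_T)(u)=E\big[p_{T-\tau}(g(\tau));\ \tau<T\big].\tag{6}
$$

Let $Q$ be the law of the Brownian bridge from $u$ to $0$ on $[0,T]$. Up to any time $t<T$, it has density $p_{T-t}(u+W_t)/p_T(u)$ with respect to the law of $u+W$. By the strong Markov property and the Chapman–Kolmogorov equation,
$$
p_T(u)\,Q(\tau\le t)=E\big[p_{T-t}(u+W_t);\ \tau\le t\big]=E\big[p_{T-\tau}(g(\tau));\ \tau\le t\big].
$$
Letting $t\uparrow T$ shows that the right side of (6) equals $p_T(u)\,Q(\tau<T)$.

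Time reversal turns this bridge into the bridge from $0$ to $u$, and turns $g$ into $f$. Neither endpoint lies on the barrier, so
$$
(\mu*p_T)(u)=p_T(u)\,P(\theta<T\mid B_T=u),\qquad u<f(T).
$$
The left side is the derivative of $(\mu*N_T)(u)$, which tends to $0$ as $u\to-\infty$. Integrating over $u<f(T)$ gives
$$
P(\theta<T,\ B_T<f(T))=(\mu*N_T)(f(T)).
$$
The event $B_T>f(T)$ implies $\theta<T$ and has probability $N_T(-f(T))$, while $B_T=f(T)$ has probability zero. This proves (3).

For (4), put $\Psi(x,T)=N_T(-x)+(\mu*N_T)(x)$, so that $P(\theta<T)=\Psi(f(T),T)$. For $T>0$ the function $\Psi$ is smooth and may be differentiated under $\mu$, because the difference quotients converge in $C^\infty$. By (5), $\partial_x\Psi=0$ at $x=f(T)$. Since $\partial_TN_T(x)=-xp_T(x)/(2T)$,
$$
2T\,\partial_T\Psi(x,T)=x\big(p_T(x)-(\mu*p_T)(x)\big)+\big\langle\mu,\ v\,p_T(x-v)\big\rangle .
$$
The first term vanishes at $x=f(T)$, again by (5). The chain rule now gives (4). ∎
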